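\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\N}{{\cal N}}
\begin{document}
\title{Exact existence domains of vector vortex solitons in (2+1) dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a necessary and sufficient condition for two incoherently coupled beams with topological charges of different magnitude to form a nodeless vector soliton in a bulk saturable medium. For all charges and any saturation, including the Kerr limit, the existence domain is bounded exactly by the linear cutoffs of two soliton-induced waveguides. The proof also shows that the nodeless scalar vortex of every charge is unique.
\end{abstract}
\maketitle

A spatial soliton in a photorefractive crystal writes a waveguide that can trap a second, mutually incoherent beam. When the trapped beam carries a topological charge, the pair can propagate as a {\em vector vortex soliton}. Such states were predicted for a threshold nonlinearity \cite{muss} and, by Malmberg {\em et al.} \cite{malm}, for Kerr and saturable media, where their existence domain was mapped numerically. Their breakup led to the discovery of dipole-mode solitons \cite{dipole}.

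What is known about the existence domain is local or numerical. Yang and Pelinovsky \cite{yp} constructed the solitons by perturbation theory near the cutoff where the vortex is weak, and remarked that the family terminates on a scalar vortex. Further families were described in Ref.~\cite{dpy}. Salgueiro and Kivshar \cite{sk} computed the branches between the two cutoffs and found that they {\em fold} when the cross-phase coefficient slightly exceeds the self-phase one. Thus a cutoff need not be a border of the domain. The global rigorous results known to us for these media concern uncharged beams \cite{ac,sat} or a single vortex beam \cite{miz,medina}.

In this Letter, we prove that in the saturable model of Ref.~\cite{malm} the cutoffs are the {\em exact} borders, for any pair of unequal charges. Solitons exist everywhere between them, and none exists on or beyond them, on any branch. First, we show that every vector soliton is enclosed between two scalar ones. Secondly, we prove that the scalar solitons are unique. We then derive the existence criterion and describe the resulting domain.

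The envelopes of the two beams obey
\[
i\partial_zE_{1,2}+\Delta_\perp E_{1,2}+f(|E_1|^2+|E_2|^2)E_{1,2}=0,\qquad f(I)=\frac{I}{1+sI},
\]
where $s\ge0$ is the saturation parameter. Setting $E_1=u(r)e^{ik\varphi+iz}$ and $E_2=v(r)e^{im\varphi+i\lambda z}$ with $\lambda>0$, we obtain
\begin{equation}\label{vec}
\Delta_r u-\frac{k^2}{r^2}u-u+f(I)u=0,\qquad
\Delta_r v-\frac{m^2}{r^2}v-\lambda v+f(I)v=0,
\end{equation}
where $I=u^2+v^2$ and $\Delta_r=d^2/dr^2+r^{-1}d/dr$. The signs of the charges do not enter, and the beams can be exchanged by rescaling, so we take $0\le k<m$. A $|k,m\rangle$ {\em soliton} is a solution with $u,v>0$ for $r>0$ and both fields in $H^1(\mathbb R^2)$. A scalar soliton with charge $n$ and propagation constant $b>0$ is a positive solution of
\begin{equation}\label{sc}
\Delta_r R-\frac{n^2}{r^2}R+g(R)=0,\qquad g(R)=Rf(R^2)-bR .
\end{equation}

We write $\av{h}=\int_0^\infty h\,r\,dr$ and denote by $X_n$ the space of real profiles with finite norm $\|w\|^2=\av{w'^2+(n^2/r^2+b)w^2}$. Solutions in $X_n$ of Eqs.~(\ref{vec}), (\ref{sc}) and of their linearizations have the form $r^n$ times a smooth even function, and they decay exponentially with their derivatives. For a waveguide $W=f(I)$, with $I\ge0$ vanishing at infinity and lying in every $L^q$, $1\le q<\infty$, put
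\[
\Lambda_n[W]=\sup_{w\in X_n}\frac{\av{Ww^2-w'^2-n^2w^2/r^2}}{\av{w^2}}\ \ge0 .
\]
This number depends continuously on $W\in L^2$. If it is positive, $W$ guides a unique nodeless mode of charge $n$, with propagation constant $\Lambda_n[W]$. Conversely, any positive mode with constant $b>0$ has $b=\Lambda_n[W]$. Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\em (i) For every $n\ge0$ and $b>0$ with $sb<1$, Eq.~(\ref{sc}) has exactly one positive solution $R_{n,b}\in X_n$, and its linearization has no kernel in $X_n$.

(ii) Let $0\le k<m$ and $\lambda>0$. A $|k,m\rangle$ soliton exists if and only if $s<1$, $\lambda<1$, and the scalar solitons $U=R_{k,1}$ and $V=R_{m,\lambda}$ satisfy}
\begin{equation}\label{crit}
\Lambda_m[f(U^2)]<\lambda,\qquad \Lambda_k[f(V^2)]<1 .
\end{equation}

Part (i) is known for $n=0$ \cite{kwong,mcleod} and for $s=0$ \cite{miz}. Of these results we use only that the positive solution at $s=0$ is unique, which is due to Kwong \cite{kwong} for $n=0$ and to Mizumachi \cite{miz} for $n\ge1$.

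First, we compare guided modes. Call $W_2$ {\em wider} than $W_1$ if, for some $r_*\in[0,\infty]$, we have $W_2\le W_1$ for $r<r_*$ and $W_2\ge W_1$ for $r>r_*$. Since $f$ is increasing, this holds whenever the ratio of the intensities $I_2/I_1$ is nondecreasing.

\medskip
\noindent{\em (A1) If one waveguide guides the charges $k<m$, then $\Lambda_m<\Lambda_k$, and the ratio of the charge-$m$ mode to the charge-$k$ mode is strictly increasing.}

\noindent{\em (A2) If $W_2$ is wider than $W_1$ and $\Lambda_n[W_1]=\Lambda_n[W_2]>0$, the ratio $w_2/w_1$ of their charge-$n$ modes is nondecreasing.}

\noindent{\em (A3) If $W_2\ne W_1$ is wider than $W_1$ and both guide the charges $k<m$, then $\Lambda_k[W_2]\ge\Lambda_k[W_1]$ implies $\Lambda_m[W_2]>\Lambda_m[W_1]$.}
\medskip

For two positive modes $w_j$ with charges $n_j$, constants $b_j$ and waveguides $W_j$, the Wronskian $\omega=r(w_1w_2'-w_2w_1')$ vanishes at $0$ and $\infty$, and
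\begin{equation}\label{wr}
\omega'=r\left[\frac{n_2^2-n_1^2}{r^2}+b_2-b_1-(W_2-W_1)\right]w_1w_2 .
\end{equation}
In (A1) the bracket is strictly decreasing and must change sign. Hence $b_2<b_1$ and $\omega>0$. In (A2) it is first nonnegative and then nonpositive, so $\omega\ge0$. In (A3), let $u_j$ and $v_j$ be the modes of charges $k$ and $m$. By Eq.~(\ref{wr}), the differences of the $\Lambda_k$ and of the $\Lambda_m$ have the signs of $\av{(W_2-W_1)u_1u_2}$ and $\av{(W_2-W_1)v_1v_2}$, respectively. The hypothesis excludes $r_*=\infty$, and $r_*=0$ is trivial. Otherwise, since $\theta=v_1v_2/(u_1u_2)$ is strictly increasing by (A1),
\[
\av{(W_2-W_1)v_1v_2}>\theta(r_*)\av{(W_2-W_1)u_1u_2}\ge0 .
\]

Next, we set up the variational problem. Let $w$ be a single profile, or a pair $(u,v)$ with $\|w\|^2=\|u\|^2+\|v\|^2$ and the charges and constants of Eqs.~(\ref{vec}). Let $I_w$ be the sum of the squared positive parts of its components, and let $F(I)=\int_0^If$. The action and its Nehari set are
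\[
S(w)=\|w\|^2-\av{F(I_w)},\qquad \N=\{w\ne0:\ \|w\|^2=\av{I_wf(I_w)}\}.
\]
A critical point of $S$ solves Eqs.~(\ref{vec}) or (\ref{sc}), and each of its components is positive or zero. On $\N$ we have $S=\av{\Phi(I_w)}$, where $\Phi(I)=If-F=\int_0^Iy(1+sy)^{-2}dy$ is strictly increasing and unbounded. If $s\|w\|^2<\av{I_w}$, the ray $\tau w$, $\tau>0$, meets $\N$ once, at the maximum of $S(\tau w)$. For any other $w\ne0$, $S(\tau w)\to\infty$ as $\tau\to\infty$.

\medskip
\noindent{\em (B) A sequence $w_j\in\N$ with bounded action is bounded, and its weak limits have $I_w\ne0$. This remains true if $s=s_j$ varies in a bounded interval.}
\medskip

The argument is standard \cite{sw} and uses the compactness of the embedding of $X_n$ in $L^4$ \cite{strauss}. Suppose that $\|w_j\|\to\infty$ and $w_j/\|w_j\|\rightharpoonup\xi$. If $I_\xi=0$, then $S(w_j)\ge S(\tau w_j/\|w_j\|)\to\tau^2$ for every $\tau$. If $I_\xi\ne0$, then $\av{\Phi(I_{w_j})}\to\infty$ by Fatou's lemma. Both cases contradict the bound on $S$. Finally, $\|w_j\|^2\le\av{I_{w_j}^2}\le C\|w_j\|^4$ keeps $\av{I_{w_j}^2}$ away from zero.

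We need two consequences of (B). If a weakly closed cone meets $\N$, then $S$ attains its infimum on the intersection. Indeed, a weak limit $w$ of a minimizing sequence satisfies $S(\tau w)\le\liminf S(\tau w_j)\le\inf S$ for all $\tau$. So its ray meets $\N$ at a minimizer, and the resulting equality makes the convergence strong along a subsequence. Also, $\N$ is a complete $C^{1,1}$ manifold on which $S$ satisfies the Palais--Smale condition. Indeed, the derivative of the constraint along $w$ is $-2\av{I_w^2f'(I_w)}$, which stays away from zero by (B). The Lagrange multipliers therefore tend to zero, and the nonlinear term is compact. For the same reason, critical points of $S$ on $\N$ are critical points of $S$.

We now come to the enclosure of a guided mode by a scalar soliton. For a positive solution $R$ of Eq.~(\ref{sc}), the linearized operator $L=-\Delta_r+n^2/r^2-g'(R)$ satisfies
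\begin{equation}\label{L}
LR=-2R^3f'(R^2),\qquad L(rR')=2g(R),\qquad LR'=\frac{2n^2R-rR'}{r^3}.
\end{equation}
By the first identity, $L$ has a negative eigenvalue. We say that $R$ has {\em index one} if there is only one.

\medskip
\noindent{\em (C) Let $w$ be the nodeless mode, with charge $n$ and constant $b>0$, of a waveguide $f(I)$ with $I>0$. If $I/w^2$ is nonincreasing (nondecreasing), then Eq.~(\ref{sc}) has a positive solution $R$ of index one for which $R/w$ is nondecreasing (nonincreasing).}
\medskip

The proof rests on the familiar view of a soliton as a mode of its own waveguide \cite{snyder}. We treat the first case; the second follows by reversing the monotonicities. Let $\cal C$ be the weakly closed cone of profiles $R\ge0$ in $X_n$ with $R/w$ nondecreasing. It meets $\N$, because $s\|w\|^2=\av{sf(I)w^2}<\av{w^2}$. Let $R$ minimize $S$ on ${\cal C}\cap\N$.

Using $R$ as a trial function gives $\Lambda_n[f(R^2)]\ge b$. Hence $\Lambda_n[f(cR^2)]=b$ for some $c\in(0,1]$. Let $\chi$ be the corresponding positive mode. Since $cR^2/I$ is nondecreasing, (A2) shows that $\chi\in\cal C$. The convexity of $F$ gives, for every $\tau$,
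\[
S(\tau\chi)\le\tau^2\left[\|\chi\|^2-\av{f(cR^2)\chi^2}\right]+\av{\Phi(cR^2)}=\av{\Phi(cR^2)} .
\]
So the ray of $\chi$ meets $\N$, and minimality yields $\av{\Phi(R^2)}\le\av{\Phi(cR^2)}$. Thus $c=1$. The profile $R$ then attains the supremum $\Lambda_n[f(R^2)]=b$ and is a positive solution of Eq.~(\ref{sc}).

To find its index, put $d\mu=2R^4f'(R^2)r\,dr$. Let $a(r)$ be Lipschitz and constant near $0$ and $\infty$, with $\int a\,d\mu=0$. Then
\[
\max_\tau S\big(\tau(1+\varepsilon a)R\big)=S(R)+\varepsilon^2{\cal Q}(a)+o(\varepsilon^2),\qquad
{\cal Q}(a)=\av{aR\,L(aR)}=\av{R^2a'^2}-\int a^2d\mu .
\]
If $a$ is nondecreasing, $(1+\varepsilon a)R\in\cal C$ for small $\varepsilon>0$, so ${\cal Q}(a)\ge0$. For a general $a$, take $\tilde a$ with $\tilde a'=|a'|$ and zero mean. The first term of $\cal Q$ is unchanged. The integral $\int a^2d\mu$ is a fixed multiple of $\iint[a(r)-a(\tilde r)]^2d\mu\,d\mu$ and cannot decrease. Hence ${\cal Q}(a)\ge{\cal Q}(\tilde a)\ge0$. By density, $L\ge0$ on a hyperplane of $X_n$, and (C) is proved.

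The next statement is the main step towards uniqueness.

\medskip
\noindent{\em (D) If $R$ has index one, then $L$ has no kernel in $X_n$.}
\medskip

We use the test functions $R$ and $rR'$, as in Refs.~\cite{kwong,mcleod}, and compare points of equal amplitude, as in Ref.~\cite{ps}. The difficulty is that a vortex takes each amplitude twice.

We begin with the shape of $R$. By the third identity in (\ref{L}), the restriction of $R'$ to any maximal interval where $R'<0$ is a negative direction for $L$. There is therefore only one such interval, $(r_0,\infty)$. For $n=0$ the same applies to intervals where $R'>0$, so $r_0=0$. For $n\ge1$, at a point where $R'=R''=0$ we would have $R'''=-2n^2R/r^3<0$, making $R'$ negative on both sides. Hence $R'>0$ on $(0,r_0)$.

The function $G(R)=F(R^2)-bR^2$ is negative for small $R$, changes sign at most once, and is increasing where it is positive. For $r>r_0$ we have $(R'^2+G)'=2n^2RR'/r^2-2R'^2/r<0$, so $G>0$ at $r=r_0$. We claim that, for $n\ge1$,
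\begin{equation}\label{psi}
\Psi\equiv2R'^2+G(R)>0\qquad\mbox{on }(0,r_0].
\end{equation}
Let a dot denote $r\,d/dr$, and put
\[
p=\frac{rR'}{R},\qquad \rho=\frac{R^2}{r^2},\qquad q=r^2[f(R^2)-b],\qquad H=R'^2-n^2\rho+G .
\]
Then $\Psi=H+\rho(p^2+n^2)$, and Eq.~(\ref{sc}) gives
\[
\dot p=n^2-p^2-q,\qquad \dot\rho=2\rho(p-1),\qquad \dot H=2\rho(n^2-p^2).
\]
On $(0,r_0]$, the function $q$ starts negative and increases wherever it is nonnegative. So the set where $q\le2n^2-2$ is an interval $(0,r_1]$.

If $n\ge2$, the function $J=H+2\rho(p+1)$ vanishes at the origin and obeys $\dot J=2\rho(2n^2-2-q)$. On $(0,r_1]$ we thus have $J\ge0$ and $\Psi=J+\rho[(p-1)^2+n^2-3]>0$.

If $n=1$, then $(H+2\rho)^{\textstyle\cdot}=-2\rho(p-1)^2$ for all $r$, and integration from infinity gives $H+2\rho>0$. Also $[rR(p-1)]^{\textstyle\cdot}=-rRq$, so $p\ge1$ on $(0,r_1]$. There, $\Psi=H+2\rho+\rho(p^2-1)>0$.

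On the remaining interval $(r_1,r_0)$ we use
\[
\dot\Psi=-2\rho pB,\qquad B=2p+q-2n^2,\qquad \dot B=2(n^2-p^2)+2r^2R^2f'(R^2)p .
\]
At a zero of $B$, the inequality $q>2n^2-2$ forces $0<p<1$, whence $\dot B>0$. So $\Psi$ has no interior minimum. It is positive at both ends, which proves (\ref{psi}).

Now suppose that $L\psi=0$ with $0\ne\psi\in X_n$. Being the second eigenfunction, $\psi$ has exactly one zero $r_2>0$. Choose $\psi<0$ for $r<r_2$, and define $Y=-r\psi/R'$.

Consider the inner slope, for $n\ge1$. Near the origin $Y$ is a positive multiple of $r^2$ to leading order, and $\dot Y>0$. The function $Z=\dot\psi\dot R-\psi\ddot R$ vanishes at the origin and satisfies $\dot Z=2r^2g(R)\psi=-Y\dot G$. Also $R'^2\dot Y=2R'^2Y-Z$. Integrating by parts, we find
\begin{equation}\label{Y}
R'^2\,\dot Y=\Psi Y-\int_0^rG\,dY .
\end{equation}
Suppose that $\dot Y$ has a first zero in $(0,r_0)$. If $G\le0$ at that point, the integral is nonpositive and $\Psi Y>0$ by (\ref{psi}). If $G>0$, the integral is at most $GY<\Psi Y$. Both cases contradict Eq.~(\ref{Y}). Hence $Y$ is positive and increasing on $(0,r_0)$, and $r_2\ge r_0$.

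On the outer slope, $Y<0$ on $(r_0,r_2)$. For $r>r_2$, the function $N=r(\psi'R'-\psi R'')$ satisfies $N'=r\psi LR'>0$ and $N(\infty)=0$. Thus $(Y/r)'=-N/(rR'^2)>0$, and $Y$ is positive and increasing there.

For $0<y<R(r_0)$, let $r_-(y)<r_+(y)$ be the radii where $R=y$, and put $D(y)=Y(r_+)-Y(r_-)$. For $n=0$ the second term is omitted. We have shown that $D$ is strictly decreasing for $y<R(r_2)$ and negative for $y>R(r_2)$. It therefore changes sign at most once. Changing variables in $\av{\psi LR}=\av{\psi L(rR')}=0$, we obtain from (\ref{L})
\begin{equation}\label{orth}
\int_0^{R(r_0)}y^3f'(y^2)D\,dy=\int_0^{R(r_0)}g(y)D\,dy=0 .
\end{equation}
By the first equality, $D$ changes sign, from positive to negative, at some $y_*$. However,
\[
h(y)=\frac{g(y)}{y^3f'(y^2)}=(1-sb)(1+sy^2)-\frac{b}{y^2}-sb
\]
is strictly increasing. Hence $\int y^3f'(y^2)[h(y)-h(y_*)]D\,dy<0$, which contradicts Eqs.~(\ref{orth}). This proves (D).

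We can now prove part (i). For $sb<1$ the set $\N$ is nonempty, and a minimizer of $S$ on it is a positive solution. To show that solutions of index one are unique, we continue them to a known case, as in Ref.~\cite{fl}. By (D) and the implicit function theorem, such a solution lies on a local branch parametrized by $s$, along which the index is constant. On this branch $dS/ds=-\av{\partial_sF}\ge0$, so the action stays bounded as $s$ decreases. By (B) and Eq.~(\ref{sc}), the branch has a strong nonzero limit point at the lower end of its interval. The limit is a positive solution of index one, and (D) applies to it. The branch therefore extends down to $s=0$. Two distinct branches cannot meet, by local uniqueness, while at $s=0$ there is only one positive solution. So there is at most one solution $R$ of index one.

Finally, let $w$ be any positive solution of Eq.~(\ref{sc}). Both cases of (C) apply with $I=w^2$. They show that $R/w$ is both nondecreasing and nonincreasing, hence constant, and Eq.~(\ref{sc}) gives $w=R$. This proves (i). It also shows that $R_{n,b}$ depends continuously on $s$ and $b$, and that it is the solution appearing in (C).

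Next, we prove that the conditions in (ii) are {\em necessary}. Let $(u,v)$ be a $|k,m\rangle$ soliton. The relation $\|u\|^2=\av{f(I)u^2}$ gives $s<1$. Both components are modes of $f(I)$, so by (A1) $\lambda<1$ and $v/u$ is strictly increasing. Thus $I/u^2$ increases and $I/v^2$ decreases. By (C), the ratios $u/U$ and $V/v$ are nondecreasing. Consequently,
\[
\frac{I}{U^2}=\frac{u^2}{U^2}\left(1+\frac{v^2}{u^2}\right)
\qquad\mbox{and}\qquad
\frac{V^2}{I}=\frac{V^2}{v^2}\left(1+\frac{u^2}{v^2}\right)^{-1}
\]
are strictly increasing. In other words, the waveguide of the vector soliton is wider than that of $U$ and narrower than that of $V$.

The waveguides $f(U^2)$ and $f(I)$ share the value $\Lambda_k=1$. By (A3), $\Lambda_m[f(U^2)]<\Lambda_m[f(I)]=\lambda$; this is trivial if $f(U^2)$ does not guide the charge $m$. The waveguides $f(I)$ and $f(V^2)$ share the value $\Lambda_m=\lambda$. By the contrapositive of (A3), $\Lambda_k[f(V^2)]<\Lambda_k[f(I)]=1$. These are the inequalities (\ref{crit}).

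To prove that the conditions are {\em sufficient}, we follow the idea of Ambrosetti and Colorado \cite{ac} and find a mountain pass between the two scalar states. For $(u,v)\in\N$ close to $(U,0)$, choose $\tau$ close to $1$ so that $\tau u$ lies on the scalar Nehari set. By the convexity of $F$,
\[
S(u,v)\ge S(\tau u,\tau v)\ge S(\tau u,0)+\tau^2\left[\|v\|^2-\av{f(\tau^2I_{(u,v)})v^2}\right].
\]
The first inequality in (\ref{crit}) makes the form $\|v\|^2-\av{f(U^2)v^2}$ coercive, and $f(\tau^2I_{(u,v)})$ is close to $f(U^2)$ in $L^2$. So the last term is at least $c\|v\|^2$ with $c>0$. By (i), $U$ is the only minimizer of the scalar problem, and all its minimizing sequences converge to $U$. It follows that the infimum of $S$ over a small sphere in $\N$ centered at $(U,0)$ exceeds $S(U,0)$. The second inequality in (\ref{crit}) gives the same conclusion at $(0,V)$.

Each pair $w=(U\cos\alpha,V\sin\alpha)$, $0\le\alpha\le\pi/2$, satisfies $s\|w\|^2<\av{I_w}$. Projecting these pairs along rays gives a path in $\N$ between the two states. Every such path crosses both small spheres. Since the Palais--Smale condition holds, the mountain-pass theorem \cite{gh} yields a critical point with action strictly greater than both $S(U,0)$ and $S(0,V)$. By (i), neither of its components can vanish. It is therefore a $|k,m\rangle$ soliton, and the theorem is proved.

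We now describe the domain for a fundamental beam coupled to a vortex, $k=0$, which includes the $|0,1\rangle$ solitons of Ref.~\cite{malm}. The lower cutoff $\lambda_-(s)=\Lambda_m[f(U^2)]$ is nondecreasing, and strictly increasing where it is positive. To see this, take $s_1<s_2$, with solitons $U_1$ and $U_2$. The waveguide of $U_2$ can be written as $\tilde I/(1+s_1\tilde I)$, where $\tilde I=U_2^2/[1+(s_2-s_1)U_2^2]$. Since $U_2$ decreases, $\tilde I/U_2^2$ strictly increases. By (C), so does $\tilde I/U_1^2$. Then (A3) gives $\lambda_-(s_1)<\lambda_-(s_2)$ whenever both are positive, and continuity completes the argument.

For $s>0$, rescale the saturation parameter to one. The propagation constants become $b_1=s$ and $b_2=s\lambda$, that is, $b_j=1-\beta_j$ in the notation of Ref.~\cite{malm}. Put $\Gamma_-(b_1)=b_1\lambda_-(b_1)$, and let $\Gamma_+(b_2)=\Lambda_0[f(R_{m,b_2}^2)]$ in the rescaled medium. We have $\Gamma_-(b_1)\to1$ as $b_1\to1$, because a decreasing waveguide $W\le1$ with $\Lambda_0[W]\to1$ tends to $1$ on bounded sets. So $\Gamma_-^{-1}$ is defined on $(0,1)$, and the theorem takes the following form. {\em For every $b_2\in(0,1)$, a $|0,m\rangle$ soliton exists precisely when}
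\begin{equation}\label{int}
\Gamma_+(b_2)<b_1<\Gamma_-^{-1}(b_2).
\end{equation}
This interval is never empty. At $b_1=\Gamma_+(b_2)$, the vortex guides a fundamental mode $w$ with constant $b_1$, and $R_{m,b_2}^2/w^2$ strictly increases by (A1). Statements (C) and (A3) then give $\Gamma_-(b_1)<b_2$.

In the Kerr limit $s=0$, the lower cutoff disappears. Here $2\pi\av{U^2}=P_0$ is the critical power, and a Gaussian trial function in Weinstein's sharp inequality \cite{wein} gives $P_0\le4\pi$. Since $2m\sup w^2\le\av{w'^2+m^2w^2/r^2}$ for $w\in X_m$, we obtain $\Lambda_m[U^2]=0$. By scaling, $\Lambda_0[V^2]=\lambda\Lambda_0[R^2]$ with $R=R_{m,1}$. Thus {\em the $|0,m\rangle$ solitons exist precisely for}
\begin{equation}\label{kerr}
0<\lambda<\lambda_m=1/\Lambda_0[R^2],\qquad\mbox{\em and}\qquad\lambda_m<2/3\ \mbox{\em for every } m .
\end{equation}
For the last bound we use a weighted Pohozaev identity of the type employed in Refs.~\cite{miz,shw}. With $y=r^{1/3}R$ and $\nu=m^2-1/9$,
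\[
\frac{d}{dr}\left[r^{2/3}y'^2-(r^{2/3}+\nu r^{-4/3})y^2+\frac{y^4}{2}\right]=-\frac23\,r^{1/3}R^2\left(1-\frac{2\nu}{r^2}\right).
\]
The bracket vanishes at both ends, so $w=r^{-1/3}R$ satisfies $\nu\av{w^2/r^2}=\av{w^2}/2$. Equation (\ref{sc}) then gives $\av{R^2w^2-w'^2}=\av{(1+\nu/r^2)w^2}=\frac32\av{w^2}$. As $w(0)=0$, this trial function is not the fundamental mode, and $\Lambda_0[R^2]>3/2$.

The equality of self- and cross-phase modulation cannot simply be dropped. In a Kerr medium with cross-phase coefficient $\sigma$, the two cutoffs are $\Lambda_m[\sigma U^2]$ and $1/\Lambda_0[\sigma R^2]$. As $\sigma$ grows from $1$, the first rises from $0$ to $\infty$ and the second falls to $0$. They therefore coincide at some $\sigma>1$, where no $\lambda$ lies between them. Yet $|0,m\rangle$ solitons still bifurcate from $(U,0)$ at that $\sigma$, by the simple-eigenvalue theorem \cite{cr} and part (i). This agrees with the folds found in Ref.~\cite{sk}.

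In conclusion, we have determined the exact existence domain of nodeless vector solitons with unequal charges in a saturable medium and in its Kerr limit, and have proved that the nodeless scalar vortices are unique. Deciding whether a vector soliton exists requires only two scalar profiles and two linear eigenvalues. We have not addressed the uniqueness or stability of the vector solitons. Nor have we shown that $\Gamma_+$ is monotone, which would make the admissible $\lambda$ at each fixed $s>0$ a single interval. The criterion (\ref{crit}) does not depend on this.

\end{document}
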